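\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\kk{\mathbf{k}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\tg{\tilde\gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
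\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator*{\colim}{colim}

\title[Unbounded Calabi-Yau categories]{Calabi-Yau categories from Fuchsian groups: unboundedness in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth and proper $3$-Calabi-Yau categories over $\CC$ with $\HH^0=\CC$, $\HH^1=0$ and $\HH^2$ of arbitrarily large dimension. Hence the analogue of Yau's finiteness conjecture fails for fully dualizable linear categories. Whether our examples are compactly generated is left open.

The construction starts from a disc all of whose boundary points are marked. We tensor its category with the derived category of an abelian surface and divide by the group of a Shimura curve.

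\vskip .3cm
{\parindent=0pt \it Key words:} Calabi-Yau category, Serre functor, Fuchsian group, dualizable category, Hochschild cohomology
\end{abstract}

\maketitle

\section{Introduction}

Yau conjectured that projective Calabi-Yau threefolds have only finitely many topological types, see \cite{Y}. This is known for elliptic threefolds \cite{Gr,FHS}. It fails for complex threefolds that are not K\"ahler \cite{HS} and for symplectic six-manifolds \cite{FP}. The question also makes sense for categories. If $X$ is a Calabi-Yau threefold with $H^1(\cO_X)=0$, then its derived category is smooth and proper, has Serre functor $[3]$, and satisfies $\HH^0=\CC$, $\HH^1=0$ and $\HH^2=H^1(T_X)$. One may ask whether $\dim\HH^2$ is bounded among all categories with the first four of these properties.

The study of Calabi-Yau categories of small dimension was proposed by Kuznetsov \cite{Ku}. For dg categories, Brav, Gao and Wang \cite{BGW} recently settled dimension zero and showed that in dimension $d$ the Hochschild cohomology lies in degrees $0,\dots,2d$. We are concerned with the size of these groups when $d=3$.

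We work with presentable stable $\CC$-linear categories, where smooth and proper means fully dualizable. These are the categories that define extended two-dimensional field theories \cite{Lu1}. In this setting the answer is negative. We show in Theorem~\ref{thm:main} that for each $n=3^r+3$, $r\geq0$, there is a smooth and proper category $\cB_n$ with Serre functor $[3]$ such that
\[
\HH^{<0}(\cB_n)=0,\quad \HH^0(\cB_n)=\CC,\quad \HH^1(\cB_n)=0,\quad \dim\HH^2(\cB_n)\geq 4n-8.
\]
Note that we do not prove that $\cB_n$ is compactly generated. Thus we do not decide the narrower question for derived categories of dg algebras, and the result has no bearing on Yau's conjecture for varieties.

For a disc with finitely many marked points, the Auslander-Reiten translation moves the ends of an arc to the neighbouring marked points \cite{CCS}. If every boundary point is marked, as in the continuous cluster category of Igusa and Todorov \cite{IT}, this becomes a rotation by an infinitely small angle. It is an idempotent functor, and its image $\cT$ has Serre functor $[1]$. The category $\cT$ is a form of Tamarkin's category of a point \cite{Ta}, cf.\ also \cite{Ef,KSZ}. A cocompact Fuchsian group $\Gamma$ acts on $\cT$, but only up to shifts, because the full turn acts as $[2]$. We show in Theorem~\ref{thm:quotient} that if $\Gamma$ acts on a $d$-Calabi-Yau category $\cF$ with the opposite defect, then $(\cT\otimes\cF)^\Gamma$ is smooth and proper, with Serre functor $[d+1]$ as soon as a certain character of $\Gamma$ vanishes.

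One can view this quotient as a Fukaya category of the closed orbifold $\mathbb{H}^2/\Gamma$ with coefficients in $\cF$. Fukaya categories with coefficients are studied in \cite{HKS}, and $2$-periodic categories of closed surfaces are glued from pairs of pants in \cite{PS}. A surface of negative Euler characteristic carries no line field, so a $\ZZ$-grading has to be supplied by the coefficients. In the last section we see that an abelian surface supplies exactly the required shift when $\Gamma$ uniformizes a Shimura curve. This gives the categories $\cB_n$.

\section{Preliminaries}

\subsection{Smooth and proper categories}
Throughout, $\kk$ is $\QQ$ or $\CC$, and a \emph{category} is a presentable stable $\kk$-linear $\infty$-category; see \cite{Ef} for background. We write $\Hom$ for morphism complexes and $\Hom^j$ for their cohomology. A functor is \emph{continuous} if it preserves colimits. For a dualizable category $\cC$, let $\End(\cC)=\cC^\vee\otimes\cC$ be the category of continuous linear endofunctors. Let $\tr\colon\End(\cC)\to D(\kk)$ be the evaluation and $\tr^R$ its right adjoint, and put $\HH^*(\cC)=\Hom^*(\id,\id)$.

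\begin{definition}
A dualizable category $\cC$ is \emph{smooth} if $\id$ is compact in $\End(\cC)$, and \emph{proper} if $\tr^R$ is continuous. In the latter case $\tr^R(V)=S_\cC\otimes V$, where $S_\cC=\tr^R(\kk)$ is the \emph{Serre functor}. We call $\cC$ \emph{$d$-Calabi-Yau} if it is smooth and proper and $S_\cC\cong[d]$.
\end{definition}

If $\cC$ is compactly generated, then $X\in\End(\cC)$ is the same as the bimodule $(x,y)\mapsto\Hom(x,Xy)$ on compact objects, and $\tr^R(V)$ is the bimodule $\Hom_\kk(\Hom(y,x),V)$. So for the derived category of a dg algebra we recover the usual notions.

Let $i\colon\cU\subset\cC$ be a localizing subcategory whose right adjoint $i^R$ is continuous. We call $ii^R$ the \emph{projector} onto $\cU$. Being a retract of $\cC$, the category $\cU$ is dualizable. The functor
\begin{gather}\label{eq:embed}
\End(\cU)\to\End(\cC),\qquad X\mapsto iXi^R,
\end{gather}
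is continuous and fully faithful, preserves traces, and has right adjoint $X\mapsto i^RXi$. Projectors, with their maps to $\id$, form a partially ordered set. Hence a diagram of such subcategories which is invariant under a group action gives a coherently equivariant diagram of projectors.

If a group $\Gamma$ acts on $\cC$, we write $\cC^\Gamma$ for the homotopy fixed points, which agree with the homotopy orbits. Restriction to a subgroup has a left adjoint $\Ind$, which preserves compact objects, and a right adjoint $\Coind$. There is a natural map $\Ind\to\Coind$ from the sum to the product. If $\cC$ is dualizable, then so is $\cB=\cC^\Gamma$, with dual $(\cC^\vee)^\Gamma$, and
\begin{gather}\label{eq:quot}
\End(\cB)=\End(\cC)^{\Gamma\times\Gamma},\qquad \id_\cB=\Ind(\id_\cC),\qquad \tr_\cB(X)=\tr_\cC(X)_\Gamma .
\end{gather}
Here induction and homotopy orbits refer to the diagonal subgroup. Passing to right adjoints gives $\tr_\cB^R=\Coind\circ\tr_\cC^R$.

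\subsection{The disc with all boundary points marked}\label{sec:disc}
Give $M=\{(a,b)\in\RR^2\mid a\leq b\leq a+1\}$ the product order. Let $\cA$ be the category of functors $M^{\rm op}\to D(\kk)$ which vanish on the two boundary lines and send all axis-parallel rectangles in $M$ to cartesian squares. Evaluation at $(a,b)$ is corepresented by a compact object $E_{ab}$, which we picture as the graded arc from $a$ to $b$ in a disc with boundary $\RR/\ZZ$. These objects generate $\cA$. They vanish on the boundary of $M$ and form bicartesian squares over rectangles. In particular there is a natural isomorphism
\begin{gather}\label{eq:glide}
E_{b,a+1}\cong E_{ab}[1].
\end{gather}
Let $H$ be the group of increasing homeomorphisms of $\RR$ commuting with $t\mapsto t+1$. It acts on $\cA$ with $hE_{ab}=E_{ha,hb}$. The \emph{rotations} $R_\theta\colon t\mapsto t+\theta$ give a functor from the ordered set $\RR$ to $\End(\cA)$, and $R_1\cong[2]$ by \eqref{eq:glide}.

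For $o\in\RR$, restriction to $\{o\}\times(o,o+1)$ identifies $\cA$ with the derived category of modules over the ordered set $(o,o+1)$. With finitely many marked points this is the description of representations of type $A$ by their Auslander-Reiten quiver \cite{GS}, cf.\ \cite{DK,Lu2}. Our case is the limit over all finite subsets of $\RR/\ZZ$ containing $o$. We call this identification the \emph{chart at $o$}.

Write $\kk_Z$ for the module or bimodule which is $\kk$ on $Z$ and zero elsewhere, with identities as structure maps. In the chart at $o$ we have $E_{ab}=\kk_{(a,b]}$ for $o\leq a\leq b<o+1$. An endofunctor $X$ is the bimodule $X(s,t)=\Hom(E_{os},XE_{ot})$, so that $\id=\kk_{\{s\leq t\}}$. The chart at $a$ and \eqref{eq:glide} show that $\Hom(E_{ab},E_{cd})$ has total dimension at most one, and that
\begin{gather}\label{eq:hom}
\Hom^0(E_{ab},E_{cd})\neq0\iff a\leq c<b\leq d<a+1 .
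\end{gather}
Thus $\cA$ is proper.

\subsection{Autoequivalences of an abelian surface}\label{sec:abelian}
Fix an elliptic curve $C$ over $\QQ$ without complex multiplication and let $A=C\times C$, considered over $\CC$. Let $N$ be the numerical Grothendieck group of $A$, with the Mukai pairing $\langle\ ,\ \rangle=-\chi$ of signature $(2,3)$. We use the following results.

\begin{itemize}
\item[(F1)] There is an exact sequence
\[
0\to\ZZ\times(A\times\widehat A)\to\Aut D^b(A)\to\Sp_4(\ZZ)\to1,
\]
where $\ZZ$ consists of the shifts and $(-1_A)^*$ lies over $-1$. Conjugation induces the tautological action of $\Sp_4(\ZZ)$ on $A\times\widehat A=C^4$ \cite{Or}, and hence on its Lie algebra $\HH^1(A)=\CC^4$.

\item[(F2)] There is an algebraic representation $\rho\colon\Sp_4\to\mathrm{SO}(N)$, a summand of the spin representation $H^*(A)$, such that an autoequivalence over $u$ acts on $N$ by $\pm\rho(u)$ \cite{GLO}.

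\item[(F3)] Let $P^+\subset N\otimes\CC$ be the distinguished component of the set of vectors whose real and imaginary parts span a positive plane. The geometric component $\Stab^\dagger$ of the space of stability conditions is the universal cover of $P^+$, with deck group generated by $[2]$. Skyscraper sheaves are stable at all of its points \cite[\S15]{Br}. It is the only component of maximal dimension \cite{HMS}, so all autoequivalences preserve it.

\item[(F4)] An autoequivalence sends a skyscraper sheaf to a shift of a vector bundle on a translate of an abelian subvariety \cite{Or,dJO}.
\end{itemize}

The group $\Sp_4(\ZZ)$ is generated by the images of the Fourier-Mukai transform and of tensor products with line bundles, and these can be chosen over $\QQ$. So each of its elements has a lift defined over $\QQ$.

\section{The infinitesimal rotation}

\subsection{The Serre functor of the disc}

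\begin{definition}
The \emph{infinitesimal rotation} is the functor $I=\colim_{\eps\downarrow0}R_{-\eps}$ in $\End(\cA)$, with its natural map $I\to\id$.
\end{definition}

\begin{lemma}\label{lem:serre}
The functor $I$ is the projector onto an $H$-invariant subcategory $\cT$, and $S_\cA\cong I[1]$. Consequently $\cT$ is proper with Serre functor $[1]$.
\end{lemma}
\begin{proof}
Both maps from $I^2=\colim R_{-\eps-\delta}$ to $I$ are invertible by cofinality, so $I$ is a projector. Its image is generated by the objects
\begin{gather}\label{eq:IE}
IE_{ab}=\colim_{a'<a,\ b'<b}E_{a'b'},
\end{gather}
and $H$ permutes these. In the chart at $0$ we have, naturally in $t$,
\[
IE_{0t}[1]=IE_{t1}=\colim_{t'\uparrow t,\ u\uparrow1}\kk_{(t',u]}=\kk_{[t,1)} .
\]
Thus $I[1]=\kk_{\{t\leq s\}}$ is the linear dual of the diagonal bimodule, which is $S_\cA$. The last assertion follows from \eqref{eq:embed}.
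\end{proof}

\begin{lemma}\label{lem:sectors}
For $h\in H$, the complex $\Hom(\id_\cT,h)$
\begin{itemize}
\item[(a)] is $\kk$ if $h=1$;
\item[(b)] vanishes if $h$ lifts a hyperbolic M\"obius transformation of the circle;
\item[(c)] lies in degrees $\geq0$ if $h=R_{1/3}$, and in degrees $\geq2$ if $h=R_{-1/3}$.
\end{itemize}
\end{lemma}
\begin{proof}
The bimodule $hS_\cA$ is the linear dual of $h^{-1}$, and duality is fully faithful on bimodules with finite-dimensional values. By Lemma~\ref{lem:serre},
\[
\Hom(\id_\cT,h)=\Hom(S_\cA,hS_\cA)=\Hom(h^{-1},\id_\cA)=\Hom(\id_\cA,h).
\]

In (a) and (b) we may assume that $h$ fixes a point $o$, since other lifts differ by shifts. In the chart at $o$ we have $h=\kk_{\{s\leq ht\}}$. The normalized Hochschild complex with these coefficients is the relative cochain complex of a pair $(\Delta,L)$. Here $\Delta$ is the full simplex on the set $(o,o+1)$, and $L$ consists of the simplices $t_0<\dots<t_q$ with $ht_q<t_0$. If $h=1$, then $L$ is empty, which proves (a).

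In case (b), the vertices of $L$ form one of the two open intervals between fixed points. Any finite set of vertices lies in a set $t_0<\dots<t_q$ with $ht_{i+1}<t_i$ for all $i$. In the full subcomplex of $L$ on such a set, the link of $t_0$ is a non-empty simplex when $q>0$, so this subcomplex is contractible by induction. Hence $L$ is contractible, which proves (b).

For (c), $\Hom(\id_\cA,h)$ is the limit of the corresponding complexes for the subcategories generated by arcs with ends in a finite $h$-invariant set. Such a set has $3j$ points, and we may take $j\geq2$. Label its lifts to $\RR$ by the integers. The subcategory is given by the linear quiver $E_{01}\to\dots\to E_{0,3j-1}$, so the complex is the fibre of
\begin{gather}\label{eq:fibre}
\bigoplus_{i=1}^{3j-1}\Hom(E_{0i},hE_{0i})\longrightarrow\bigoplus_{i=1}^{3j-2}\Hom(E_{0i},hE_{0,i+1}),
\end{gather}
where $hE_{0i}=E_{\pm j,i\pm j}$. By \eqref{eq:glide} and \eqref{eq:hom}, for $h=R_{1/3}$ all terms lie in degree $0$. For $h=R_{-1/3}$ all terms lie in degree $1$; the non-zero ones have $j\leq i\leq2j$ on the left and $j-1\leq i\leq2j$ on the right. For $j\leq i\leq 2j$ we have $hE_{0i}[1]=\kk_{(i-j,2j]}$, so the $i$-th term on the left maps isomorphically to the $(i-1)$-th on the right. Therefore \eqref{eq:fibre} is injective on cohomology and its fibre lies in degree $2$. Lower bounds on degrees pass to limits.
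\end{proof}

We next compute the cone $Q$ of $I\to\id$, which is the localization onto the right orthogonal $\cT^\perp$. For $c\in\RR$ put
\[
Z_c=\colim_{b\uparrow c}E_{bc},\qquad \mu_c=\colim_{d\downarrow c}\Hom(E_{cd},-).
\]
Up to shift, these depend only on $c$ modulo $\ZZ$. In a chart containing $c$, we have $Z_c=\kk_{\{c\}}$, while $\mu_c(E_{ot})$ is $\kk[-1]$ for $t=c$ and zero otherwise.

\begin{lemma}\label{lem:cone}
The category $\cT^\perp$ is the product of copies of $D(\kk)$ generated by the $Z_c$, $c\in\RR/\ZZ$. Accordingly $Q=\bigoplus_cQ_c$, where $Q_c\cong Z_c\otimes\mu_c$ up to shift.
\end{lemma}
\begin{proof}
Let $a<b<a+1$. The bicartesian square from $(a-\eps,b-\eps)$ to $(a,b)$ shows that the cone of $E_{a-\eps,b-\eps}\to E_{ab}$ is $E_{b-\eps,b}\oplus E_{a-\eps,a}[1]$. Hence $QE_{ab}=Z_b\oplus Z_a[1]$, and the $Z_c$ are compact generators of $\cT^\perp$. The complex $\Hom(QE_{ab},Z_c)=\Hom(E_{ab},Z_c)$ has dimension one if $c\equiv a$ or $c\equiv b$ modulo $\ZZ$, and vanishes otherwise. So the $Z_c$ are pairwise orthogonal with endomorphisms $\kk$.

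The chart at $c$ shows that $\mu_c(E_{ab})=0$ unless $c\equiv a$ or $c\equiv b$. Thus $\mu_c$ vanishes on $\cT$ and on $Z_b$ for $b\not\equiv c$. In that chart $Z_c$ is a shift of the constant module, so $\mu_c(Z_c)$ has dimension one. This gives the formula for $Q_c$.
\end{proof}

For a non-empty subset $Y\subset\RR/\ZZ$, let $\pi_Y$ be the projector onto the subcategory generated by the arcs with ends in $Y$. In the chart at a point of $Y$ it sends $E_{ot}$ to the colimit of the $E_{oy}$ with $y\in Y$, $y\leq t$. In other words,
\begin{gather}\label{eq:pi}
\pi_Y=\kk_{\{(s,t)\,\mid\, s\leq t,\ [s,t]\cap Y\neq\emptyset\}} .
\end{gather}
If $Y$ is finite, then $\pi_Y$ is compact in $\End(\cA)$, because a path algebra of type $A$ is smooth.

\begin{lemma}\label{lem:tree}
Suppose that to each vertex $v$ of a tree is attached a set $Y_v\subset\RR/\ZZ$, and to each edge $e=vw$ a two-element set $Y_e\subset Y_v\cap Y_w$. Suppose that the sets attached to the two sides of $e$ lie, respectively, in the two closed arcs bounded by $Y_e$. Then $\pi_{\bigcup Y_v}$ is the colimit of the diagram formed by the maps $\pi_{Y_e}\to\pi_{Y_v}$, $v\in e$.
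\end{lemma}
\begin{proof}
By \eqref{eq:pi}, the assignment $Y\mapsto\pi_Y$ commutes with filtered unions. By induction it remains to treat one edge, with $Y_e=\{a,b\}$, $Y_v\subset[a,b]$ and $Y_w\subset[b,a+1]$. In the chart at $a$, an interval meets both $Y_v$ and $Y_w$ if and only if it contains $b$. So \eqref{eq:pi} gives the required pushout square.
\end{proof}

\subsection{Quotients by Fuchsian groups}
Identify the boundary of $\mathbb{H}^2$ with $\RR/\ZZ$, using either orientation. The universal cover $\widetilde G$ of $\PSL_2(\RR)$ then becomes a subgroup of $H$. In this subsection $\Gamma\subset\PSL_2(\RR)$ is a cocompact discrete subgroup, and $\cF$ is a compactly generated $d$-Calabi-Yau category with $\HH^{<0}(\cF)=0$ and $\HH^0(\cF)=\kk$.

\begin{definition}
An action of $\Gamma$ on $\cA\otimes\cF$ is \emph{geometric} if each $\gamma$ acts by a functor isomorphic to $\tg\otimes\Phi$, where $\tg\in\widetilde G$ lifts $\gamma$ and $\Phi$ is an autoequivalence of $\cF$.
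\end{definition}

Fix a geometric action. It preserves $\cT_\cF=\cT\otimes\cF$. Since $\id_\cF$ is compact and $\Hom(\id_\cF,\Phi)$ is finite-dimensional, we have
\begin{gather}\label{eq:kunneth}
\Hom(X\otimes\id_\cF,X'\otimes\Phi)=\Hom(X,X')\otimes\Hom(\id_\cF,\Phi)
\end{gather}
for all $X,X'\in\End(\cA)$. By Lemmas~\ref{lem:serre} and~\ref{lem:sectors}(a), the complex $\Hom(\id[d+1],S_{\cT_\cF})$ vanishes in negative degrees and is a line in degree $0$. We call the character by which $\Gamma$ acts on this line the \emph{volume character}.

\begin{lemma}\label{lem:proper}
For each $V\in D(\kk)$, the map $\bigoplus_{\gamma\in\Gamma}\gamma\otimes V\to\prod_{\gamma\in\Gamma}\gamma\otimes V$ is invertible in $\End(\cT_\cF)$.
\end{lemma}
\begin{proof}
Let $S=(I\otimes\id)[d+1]$ be the Serre functor of $\cA\otimes\cF$. Up to shift, our map is the image of $\bigoplus\gamma S\otimes V\to\prod\gamma S\otimes V$ under the right adjoint of \eqref{eq:embed}. The cone of the latter map is the bimodule
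\[
X(x,y)=\prod_\gamma\Hom_\kk(\Hom(y,\gamma x),V)\Big/\bigoplus_\gamma\Hom_\kk(\Hom(y,\gamma x),V).
\]
We must show that $(I\otimes\id)X(I\otimes\id)=0$. For compact $F,F'\in\cF$, its value on $x=E_{ce}\otimes F$ and $y=E_{ab}\otimes F'$ is $\colim_{\eps\downarrow0}X(R_\eps x,R_{-\eps}y)$. So it is enough to show, for fixed small $\eps$, that
\[
\Hom^*(E_{a-\eps,b-\eps},\tg E_{c+\eps,e+\eps})\to\Hom^*(E_{a-2\eps,b-2\eps},\tg E_{c+2\eps,e+2\eps})
\]
vanishes for all but finitely many $\gamma$.

Suppose that this map is non-zero. By \eqref{eq:glide} we may assume that it is non-zero in degree $0$, without changing the set $\{c,e\}$ modulo $\ZZ$. Applying \eqref{eq:hom} to source and target, we obtain
\[
\tg[c+2\eps,e+\eps]\supset[b-2\eps,b-\eps],\qquad
\tg[e+2\eps,c+1+\eps]\supset[a+1-2\eps,a+1-\eps].
\]
Thus $\gamma$ sends two fixed disjoint closed arcs of the circle to arcs of length at least $\eps$. Any sequence of distinct elements of $\Gamma$ has a subsequence which converges to a constant, locally uniformly away from one point of the circle. One of the two arcs misses that point. Hence only finitely many $\gamma$ are possible.
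\end{proof}

\begin{lemma}\label{lem:smooth}
The identity is compact in $\End(\cT_\cF)^\Gamma$, where $\Gamma$ acts by conjugation.
\end{lemma}
\begin{proof}
Put $\cD=\End(\cA\otimes\cF)$ and write $X$ for $X\otimes\id_\cF$. As $\cF$ is smooth, compact objects of $\End(\cA)$ stay compact in $\cD$. For a subgroup $G\subset\Gamma$, say \emph{$G$-compact} for compact in $\cD^G$. By \eqref{eq:embed} we have to show that $I$ is $\Gamma$-compact. In characteristic zero, an equivariant object is a retract of the induction of its restriction to a subgroup of finite index. So we may assume that $\Gamma$ is torsion free.

\medskip
\noindent\textbf{I.} \emph{Telescopes.}
Let $G=\langle\gamma\rangle\cong\ZZ$ and let $X\in\cD^G$ satisfy $\Hom^0_\cD(X,X)=\kk$. Suppose that in $\cD$ we have $X\cong\colim(K\to\gamma K\to\gamma^2K\to\cdots)$, for a compact object $K$ and a map $f\colon K\to\gamma K$. Then $X$ is $G$-compact. Indeed, the cone of $1-f\colon\Ind K\to\Ind K$ is $G$-compact and has underlying object $X$. Any two equivariant structures on $X$ differ by a character of $G$.

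Now suppose that $\tg$ fixes $a<c<a+1$, with $c$ attracting. Choose $a<b<c<e<a+1$. The criterion applies to
\begin{gather}\label{eq:tele}
E_{ac}\otimes\mu_c\qquad\text{and}\qquad Z_c\otimes\mu_c,
\end{gather}
with $K=E_{ac}\otimes\Hom(E_{ce},-)$ and $K=E_{bc}\otimes\Hom(E_{ce},-)$ respectively, since $\tg^mb\uparrow c$ and $\tg^me\downarrow c$. In the chart at $a$ these objects are shifts of $\kk_{(a,c]\times\{c\}}$ and $\kk_{\{(c,c)\}}$, so the condition on endomorphisms follows from \eqref{eq:kunneth}. Thus the objects \eqref{eq:tele} are $G$-compact for any equivariant structure.

\medskip
\noindent\textbf{II.} \emph{Surfaces with boundary.}
Choose a simple closed geodesic on $\mathbb{H}^2/\Gamma$ and call its lifts \emph{leaves}. Let $\Pi$ be a component of the complement of the leaves, $G$ its stabilizer, and $P_\Pi$ the set of ends of its boundary leaves. Name the ends $a_\ell,c_\ell$ of a boundary leaf $\ell$ so that the positive open arc $(a_\ell,c_\ell)$ misses $P_\Pi$. Let $Y$ be the set of all $a_\ell$.

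Cut the compact surface $\overline\Pi/G$ into hexagons along disjoint essential arcs. The lifted hexagons have a dual tree, on which $G$ acts freely with finite quotient. A lifted hexagon meets three boundary leaves and a lifted arc meets two. Attach to each the corresponding points $a_\ell$. By Lemma~\ref{lem:tree}, $\pi_Y$ is a finite colimit of objects induced from compact objects of $\cD$. Hence it is $G$-compact.

The stabilizer of $\ell$ is infinite cyclic, and its action shows that $Y$ accumulates at $c_\ell$ from above. So an interval $[s,t]$ which meets $P_\Pi$ but not $Y$ has $a_\ell<s\leq t=c_\ell$ for a unique $\ell$. By \eqref{eq:pi}, the natural map
\[
\bigoplus_\ell\Cone(\pi_Y\to\pi_{Y\cup\{c_\ell\}})\longrightarrow\Cone(\pi_Y\to\pi_{P_\Pi})
\]
is invertible, and the summand for $\ell$ is $E_{a_\ell c_\ell}\otimes\mu_{c_\ell}[1]$. There are finitely many $G$-orbits of boundary leaves. By Step I the sum is $G$-compact, and therefore so is $\pi_{P_\Pi}$.

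\medskip
\noindent\textbf{III.} \emph{The closed surface.}
Let $P$ be the set of ends of all leaves. Apply Lemma~\ref{lem:tree} to the tree dual to the leaves, with the sets $P_\Pi$ and $\partial\ell$. The group $\Gamma$ acts on this tree without inversions and with finite quotient. The vertex terms are compact over their stabilizers by Step II. So are the edge terms, since they are compact in $\cD$ and taking $\ZZ$-fixed points is a finite limit. Hence $\pi_P$ is $\Gamma$-compact.

Since $P$ is dense, \eqref{eq:IE} shows that the image of $\pi_P$ contains $\cT$. Moreover $\mu_c\pi_P=\mu_c$ for $c\in P$, and $\mu_c\pi_P=0$ for $c\notin P$. Lemma~\ref{lem:cone} gives
\[
\Cone(I\to\pi_P)=Q\pi_P=\bigoplus_{c\in P}Q_c .
\]
This decomposition comes from the product decomposition of $\cT^\perp$, whose factors are permuted by $\Gamma$. The set $P$ consists of finitely many orbits, with infinite cyclic stabilizers. So the sum is $\Gamma$-compact by Step I, and thus $I$ is $\Gamma$-compact.
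\end{proof}

\begin{theorem}\label{thm:quotient}
For a geometric action, the category $\cB=(\cT\otimes\cF)^\Gamma$ is smooth and proper. It is $(d+1)$-Calabi-Yau if the volume character is trivial. Its Hochschild cochain complex is
\begin{gather}\label{eq:HH}
\Big(\prod_{\gamma\in\Gamma}\Hom(\id_{\cT_\cF},\gamma)\Big)^\Gamma .
\end{gather}
\end{theorem}
\begin{proof}
By \eqref{eq:quot} and Lemma~\ref{lem:smooth}, $\id_\cB=\Ind(\id)$ is compact. By Lemma~\ref{lem:proper},
\[
\tr_\cB^R(V)=\Coind(S_{\cT_\cF}\otimes V)=\Ind(S_{\cT_\cF})\otimes V,
\]
which is continuous in $V$. Suppose that the volume character is trivial. As $\Hom(\id[d+1],S_{\cT_\cF})$ vanishes in negative degrees, an invariant isomorphism lifts to the homotopy fixed points. Hence $S_\cB=\Ind(\id)[d+1]=\id_\cB[d+1]$. Finally $\Hom(\id_\cB,\id_\cB)=\Hom(\Ind\id,\Coind\id)$ by Lemma~\ref{lem:proper}, and this is \eqref{eq:HH} by adjunction.
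\end{proof}

\section{Applications}

\subsection{Shifts and a Shimura curve}
From now on $\kk=\CC$ and $\cF=D_{\rm qc}(A)$, where $A$ is the surface of Section~\ref{sec:abelian}. This category is $2$-Calabi-Yau.

\begin{lemma}\label{lem:groups}
There is an embedding $\SL_2(\RR)\subset\Sp_4(\RR)$, conjugate to the diagonal of $\SL_2(\RR)\times\SL_2(\RR)$, with the following property. For each $n=3^r+3$, $r\geq0$, the group $\SL_2(\RR)\cap\Sp_4(\ZZ)$ contains a subgroup
\[
\Gamma_n=\langle x_1,\dots,x_n\mid x_i^3=x_1\cdots x_n=1\rangle
\]
which maps isomorphically onto a Fuchsian group uniformizing a sphere with $n$ cone points of order $3$.
\end{lemma}
\begin{proof}
We use standard facts on quaternion algebras \cite{Vo}. Let $O$ be a maximal order in the rational quaternion algebra of discriminant $6$, and choose $\xi\in O$ with $\xi^2=-6$. The alternating form $\psi(x,y)=\operatorname{trd}(\xi^{-1}\bar xy)$ is unimodular on $O$. It is invariant under left multiplication by the group $O^1$ of elements of norm one, so $O^1\subset\Sp_4(\ZZ)$. On $O\otimes\RR=\RR^2\otimes\RR^2$, the form $\psi$ is the product of the determinant with a symmetric form, which is definite because $\xi^2<0$. For a suitable sign of $\xi$ the embedding of $\SL_2(\RR)$ is therefore conjugate to the diagonal one.

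The orbifold of $O^1/\pm1$ is a sphere with cone points of orders $2,2,3,3$. Its double cover branched at the first two points has four cone points of order $3$. The corresponding Fuchsian group has no $2$-torsion, so it lifts to $\SL_2(\RR)$ \cite{Cu}, and hence to $O^1$. This gives $\Gamma_4$. A cyclic triple cover branched at two cone points leads from $\Gamma_n$ to $\Gamma_{3(n-2)}$.
\end{proof}

By the K\"unneth formula, $N_\RR$ is the sum of $H^{\rm ev}(C)\otimes H^{\rm ev}(C)$ and a negative line in $H^1(C)\otimes H^1(C)$. The diagonal $\SL_2(\RR)$ acts through $\PSL_2(\RR)$ on the symmetric square of $H^{\rm ev}(C)$, and trivially on its orthogonal complement. This symmetric square has signature $(2,1)$: it is spanned by $1$, the class of a point and the product polarization. Consequently, for the embedding in Lemma~\ref{lem:groups}, a rotation of $\mathbb{H}^2$ through an angle $\varphi$ acts on $N_\RR$ by rotating a positive plane through $\varphi$ and fixing its complement.

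The action of $\PSL_2(\RR)$ on $P^+$ lifts to an action of $\widetilde G$ on $\Stab^\dagger$. Let $e_1,e_2$ be an orthonormal basis of the rotated plane with $e_1+ie_2\in P^+$. This vector is multiplied by $e^{\pm i\varphi}$. So, on a stability condition above it,
\begin{gather}\label{eq:phase}
\text{the lifted rotation through $\varphi\in\RR$ shifts all phases by $\pm\varphi/\pi$.}
\end{gather}
In particular one generator $z$ of the centre of $\widetilde G$ acts as $[-2]$. We orient the circle so that $z=R_1$. Thus $z$ acts on $\cA$ as $[2]$.

Let $\tg\in\widetilde G$ lift an element $\gamma\in\Gamma_n$. We say that an autoequivalence $\Phi$ \emph{realizes} $\tg$ if it lies over $\gamma\in\Sp_4(\ZZ)$ and acts on $\Stab^\dagger$ as $\tg$. By (F2) and (F3), every lift of $\gamma$ has exactly one shift realizing $\tg$. The group $A\times\widehat A$ is divisible and acts by deck transformations, so it acts trivially. Hence the realizations of $\tg$ form one coset of $A\times\widehat A$.

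\begin{lemma}\label{lem:action}
The group $\Gamma_n$ has a geometric action on $\cA\otimes\cF$ with trivial volume character, in which each $\gamma$ acts as $\tg\otimes\Phi$ with $\Phi$ realizing $\tg$.
\end{lemma}
\begin{proof}
Choose lifts $\tilde x_i\in\widetilde G$ and realizations $\Phi_i$. Write $\tilde x_i^3=z^{m_i}$ and $\tilde x_1\cdots\tilde x_n=z^m$. Note that $1+x_i+x_i^2=0$ as a matrix. So all realizations of $\tilde x_i$ have the same cube, say $t_i[-2m_i]$ with $t_i\in A\times\widehat A$. They are also conjugate under $A\times\widehat A$, because $1-x_i$ is an isogeny.

As $t_i$ commutes with $\Phi_i$, it is fixed by $x_i$, and thus $3t_i=0$. The involution $(-1_A)^*$ acts trivially on $N$, hence on $\Stab^\dagger$. So it conjugates $\Phi_i$ to another realization, which gives $t_i=-t_i$. Therefore $t_i=0$. Next, $\Phi_1\cdots\Phi_n=t[-2m]$ for some $t\in A\times\widehat A$. Replacing $\Phi_1$ by $t^{-1}\Phi_1$, we may assume that $t$ is trivial. The functors $g_i=\tilde x_i\otimes\Phi_i$ now satisfy
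\[
g_i^3\cong\id,\qquad g_1\cdots g_n\cong\id .
\]

Each $g_i$ is conjugate under $A\times\widehat A$ to a functor defined over $\QQ$. The cube of this functor is the identity over $\QQ$, since Fourier-Mukai kernels over $\QQ$ which become isomorphic over $\CC$ are isomorphic. By \eqref{eq:kunneth} and the proof of Lemma~\ref{lem:sectors}(a), the space of autoequivalences of $\cA\otimes\cF$ over $\QQ$ has $\pi_1=\QQ^\times$ and no higher homotopy groups. The only obstruction to a coherent action of $\ZZ/3$ thus lies in $H^3(\ZZ/3,\QQ^\times)=0$. Extending scalars and conjugating back, we see that each $g_i$ generates an action of $\ZZ/3$.

The classifying space of $\Gamma_n$ is obtained from a wedge of $n$ copies of $B(\ZZ/3)$ by attaching one $2$-cell along $x_1\cdots x_n$. Hence these actions extend to an action of $\Gamma_n$. The value of the volume character on $x_i$ is a cube root of unity. It is unchanged by conjugation, so it is rational, and therefore equal to $1$.
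\end{proof}

\begin{lemma}\label{lem:elliptic}
For this action and any $\gamma\neq1$, the complex $\Hom(\id_{\cT_\cF},\gamma)$ lies in degrees $\geq2$.
\end{lemma}
\begin{proof}
If $\gamma$ is hyperbolic, the complex vanishes by \eqref{eq:kunneth} and Lemma~\ref{lem:sectors}(b). Otherwise $\gamma$ has order $3$, and we can choose $\tg$ with $\tg^3=z^{\pm1}$. Then $\tg$ is conjugate to $R_{\pm1/3}$ in $H$. Let $\Phi$ realize $\tg$. By \eqref{eq:phase}, $\Phi$ shifts the phases of some $\sigma\in\Stab^\dagger$ by $\theta=\mp2/3$.

Let $v\in N$ be the class of a skyscraper sheaf $\cO_p$, and let $v_+$ be its component in the rotated plane. Since $v$ is isotropic and the complement of the plane is negative definite, we have $v_+\neq0$ and
\[
\chi(\cO_p,\Phi\cO_p)=-\langle v,\Phi v\rangle=\tfrac32\langle v_+,v_+\rangle>0 .
\]
Thus $\Phi\cO_p$ has positive rank for every $p$. By (F4), the kernel of $\Phi$ is $\cV[q]$ for a vector bundle $\cV$ on $A\times A$ and an even integer $q$.

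Both $\cO_p$ and $\Phi\cO_p$ are $\sigma$-stable, and $\Hom^{2-q}(\cO_p,\Phi\cO_p)\neq0$. Together with Serre duality this gives $0\leq\theta+2-q\leq2$. So $q=0$ if $\theta=-2/3$, and $q=2$ if $\theta=2/3$. Now
\[
\Hom^j(\id_\cF,\Phi)=\Ext^{j+q}_{A\times A}(\cO_\Delta,\cV)=H^{j+q-2}(A,\cV|_\Delta),
\]
where $\Delta$ is the diagonal. This lies in degrees $j\geq2$ in the case of $R_{1/3}$, and in degrees $j\geq0$ in the case of $R_{-1/3}$. The claim follows from \eqref{eq:kunneth} and Lemma~\ref{lem:sectors}(c).
\end{proof}

\subsection{Unboundedness Theorem}

\begin{theorem}\label{thm:main}
For each $n=3^r+3$, $r\geq0$, the category $\cB_n=(\cT\otimes D_{\rm qc}(A))^{\Gamma_n}$ is smooth and proper over $\CC$ with Serre functor $[3]$. It satisfies
\[
\HH^{<0}(\cB_n)=0,\quad \HH^0(\cB_n)=\CC,\quad \HH^1(\cB_n)=0,\quad \dim\HH^2(\cB_n)\geq 4n-8.
\]
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:quotient} and Lemma~\ref{lem:action}. The complex \eqref{eq:HH} is the direct sum of the part with $\gamma=1$ and the part with $\gamma\neq1$. The latter lies in degrees $\geq2$ by Lemma~\ref{lem:elliptic}. By \eqref{eq:kunneth} and Lemma~\ref{lem:sectors}(a), the former is computed by a spectral sequence
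\[
E_2^{p,q}=H^p(\Gamma_n,\HH^q(A)).
\]
It is supported in $0\leq p\leq2$ and $q\geq0$, as $\Gamma_n$ is virtually a surface group.

We have $E_2^{0,0}=\CC$, and $E_2^{1,0}=0$ because $\Gamma_n$ is generated by torsion elements. By (F1), the relation $1+x_i+x_i^2=0$ holds on $W=\HH^1(A)=\CC^4$, so $E_2^{0,1}=W^{\Gamma_n}=0$. This gives the assertions in degrees $\leq1$.

The same relation shows that a $1$-cocycle with values in $W$ is an arbitrary tuple $(w_1,\dots,w_n)\in W^n$ with $\sum_ix_1\cdots x_{i-1}w_i=0$. These tuples form a space of dimension $4n-4$, and the coboundaries form a subspace of dimension $4$. Hence $\dim E_2^{1,1}=4n-8$. No differential enters or leaves this term, which proves the last inequality.
\end{proof}

\begin{corollary}
Let $R$ be a commutative $\CC$-algebra and let $\cC$ be a smooth and proper $R$-linear category. Then only finitely many of the $\cB_n$ occur as fibres of $\cC$ at $\CC$-points. In particular, the $3$-Calabi-Yau categories with $\HH^0=\CC$ and $\HH^1=0$ do not fit into finitely many such families.
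\end{corollary}
\begin{proof}
The object $\tr(\id_\cC)$ is a perfect $R$-module whose formation commutes with base change. So the total dimension of its fibres is bounded. On the other hand, the dual of $\tr(\id_{\cB_n})$ is $\Hom(\id,\id[3])$, whose total dimension is at least $4n-8$.
\end{proof}

\end{document}
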